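\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathpazo,enumerate,geometry,natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\noindent\emph{#1.} }{\ \hfill $\square$ \vspace{5pt}}

\newcommand{\PP}{\mathsf{P}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\CC}{\mathsf{CC}}
\newcommand{\Enc}{\mathrm{Enc}}

\begin{document}

\title{Computing many-to-many stable matchings\\ is inherently sequential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study matching markets in which preferences satisfy substitutability and the law of aggregate demand, and every choice can be evaluated in polylogarithmic parallel time. We prove that computing a stable matching is $\PP$-complete. Computing the full set of stable matchings is $\PP$-hard even when this set is a short chain whose two extremes are known. Both results hold with two firms. The same construction gives an unconditional polynomial lower bound on rounds of choice queries, and shows that matroid intersection is $\PP$-complete even when ranks can be evaluated in polylogarithmic parallel time.
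\end{abstract}

\section{Introduction}

A many-to-many matching market consists of firms and workers, each of whom may have several partners. Preferences are defined over sets of partners and are usually too long to write down, so algorithms work with choice functions: they show an agent a set of candidates and ask whom she would keep. Two conditions on the answers support most of the theory. Substitutability guarantees that a stable matching exists and that the Deferred Acceptance (\emph{DA}) algorithm finds one \citep{gale1962,kelso1982,roth1984}. If the law of aggregate demand (\emph{LAD}) also holds, the stable matchings form a distributive lattice, as they do in the marriage market \citep{alkan2002}.

Under these two conditions, \cite{bonifacio2022} compute the full set of stable matchings. They first run \emph{DA} to obtain the two optimal stable matchings, and then move from one to the other by eliminating cycles. Both stages are sequential, since each rejection and each cycle depends on the earlier ones. Can this be avoided? For the marriage market, whether there is a fast parallel algorithm is one of the open problems of \cite{gusfield1989}.

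In this paper, we show that under substitutability and \emph{LAD} neither stage can be avoided, unless every polynomial-time computation can be parallelized. A single choice could itself conceal a long computation, so we consider only choice functions that can be evaluated in polylogarithmic parallel time. Even so, finding a stable matching is $\PP$-complete (Theorem~\ref{thm:one}). Listing all stable matchings is $\PP$-hard even if there are few of them and both optimal ones are supplied for free (Theorem~\ref{thm:all}). If choice functions are available only through queries, about $m^{1/3}$ rounds of polynomially many queries are necessary in markets with $m$ workers, with no complexity assumption (Theorem~\ref{thm:rounds}). By contrast, two rounds suffice when preferences are responsive.

The difficulty in proving $\PP$-hardness comes from \emph{LAD}. One more applicant causes at most one more rejection, so a chain of rejections never branches. A market therefore cannot copy a bit in the way a Boolean circuit does. This lack of fan-out underlies the theory of stable networks of \cite{mayr1992} and \cite{feder1995}. It places the marriage problem in the class $\CC$, which is conjectured to be strictly smaller than $\PP$ \citep{subramanian1994,cook2014}.

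Our construction never copies a bit. A large group of displaced workers passes from one hiring department to the next. The identities of these workers spell, in an error-correcting code, the whole history of a computation up to the current step. Each department has a priority order, a quota, and a ceiling on one class of workers. The class is defined by two consecutive histories, and the ceiling forces the department to release approximately the later history when it receives the earlier one. The ceiling is loose enough that it affects a choice only when the applicants are correlated with the class. In that case the history can be decoded from the applicants and checked in parallel. In every other case it is not needed. Thus each choice is easy, while the stable matching contains the outcome of the entire computation.

Several papers study the same computational tasks. \cite{faenza2023} and \cite{karzanov2025} describe the stable set by a poset of rotations in models with choice functions. For the marriage market, \cite{feder2000} give a parallel algorithm whose time is about the square root of the input size, and \cite{hu2019} find the stable matchings adjacent to a given one in polylogarithmic parallel time. On the negative side, the marriage problem is $\CC$-complete, and \cite{cook2014} separate $\CC$ from $\NC$ relative to oracles.

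Two ideas in our proofs come from combinatorial optimization. The first is to hide a sequence of sets behind capacity constraints that uninformed queries do not detect. It goes back to \cite{karp1988}. \cite{chakrabarty2021} use it, with nested matroids, to prove that matroid intersection needs about $m^{1/3}$ rounds of rank queries, and our Theorem~\ref{thm:rounds} adapts their approach to stability. The second is due to \cite{dobzinski2012}. They turn query lower bounds for submodular maximization into hardness results by letting the hidden set be a list-decodable encoding of the unique solution of a formula. What we add is a chain of such sets, one for each step of a deterministic computation, that is decodable in parallel and is carried along by rejections. This also yields a counterpart of the result of \cite{chakrabarty2021} that involves no oracle (Theorem~\ref{thm:matroid}).

The rest of the paper proceeds as follows. Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:ring} constructs the markets and describes their stable matchings. Section~\ref{sec:main} encodes a computation in them and states the theorems. Section~\ref{sec:conclusion} discusses what remains open. The proofs are in Appendix~\ref{app}.

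\section{Preliminaries}\label{sec:prelim}

Let $F$ be a finite set of firms and $W$ a finite set of workers. Each agent $a$ has a strict preference $P_a$ over the subsets of the other side, and $P$ denotes both the profile and the market. The \textbf{choice} $C_a(S)$ is $a$'s best subset of $S$. The preference $P_a$ is \textbf{substitutable} if $C_a(S)\cap S'\subseteq C_a(S')$ whenever $S'\subseteq S$. It satisfies \textbf{\emph{LAD}} if $|C_a(S')|\le |C_a(S)|$ whenever $S'\subseteq S$.

A \textbf{matching} $\mu$ is a set of firm-worker pairs, and $\mu(a)$ is the set of partners of $a$. It is \textbf{stable} if $C_a(\mu(a))=\mu(a)$ for each agent $a$, and there is no pair $(f,w)\notin\mu$ with $w\in C_f(\mu(f)\cup\{w\})$ and $f\in C_w(\mu(w)\cup\{f\})$. We write $\boldsymbol{S(P)}$ for the set of stable matchings. Following \cite{blair1988}, we write $\mu\succeq_F\mu'$ if $C_f(\mu(f)\cup\mu'(f))=\mu(f)$ for each firm $f$. Under substitutability, $S(P)$ has a greatest element $\mu_F$ and a least element $\mu_W$ in this order, called the firm-optimal and the worker-optimal stable matching. If $S(P)$ is a chain with an odd number of elements, the middle one is the \textbf{median} stable matching.

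In all the markets that we construct, each worker wants at most one job. Such a worker's preference is substitutable and satisfies \emph{LAD}. Our lower bounds therefore hold for many-to-one markets, and a fortiori for many-to-many markets.

We use standard notions of parallel complexity \citep[see][]{greenlaw1995}. The class $\NC$ consists of the problems solved by logspace-uniform Boolean circuits of bounded fan-in, polynomial size and polylogarithmic depth. We use the same name for functions. A problem is \textbf{$\PP$-hard} if each problem in $\PP$ reduces to it in logarithmic space, and \textbf{$\PP$-complete} if it can also be solved in polynomial time. If a $\PP$-hard problem is in $\NC$, then $\NC=\PP$.

\begin{definition}
Let $d$ be a constant. A \textbf{$\boldsymbol d$-shallow presentation} of a market with $m$ workers gives, for each agent $a$, a Boolean circuit of bounded fan-in and depth at most $d(\log_2 m)^d$ that maps each set $S$ to $C_a(S)$.
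\end{definition}

The restriction on depth is what makes our question meaningful. Without it, evaluating one choice would already be $\PP$-hard. As usual, the properties required of the preferences are a promise on the input, and an algorithm need not verify them.

\section{Ring markets}\label{sec:ring}

In this section, we build the markets behind all our results. We begin with the firms' preferences.

\begin{definition}
A \textbf{department} consists of a pool of workers, a strict priority order on the pool, a quota $q$, a subset $A$ of the pool called its \textbf{class}, and a ceiling $c$. A subset $I$ of the pool is \textbf{feasible} if $|I|\le q$ and $|I\cap A|\le c$. Given a set of applicants from its pool, the department goes through them in order of priority and hires each one whose addition keeps the hired set feasible.
\end{definition}

This is the familiar rule of a school with a cap on one type of student \citep{abdulkadiroglu2003}. We say that a department has \textbf{no ceiling} if $A=\emptyset$. The largest size of a feasible subset of a set $S$ in the pool is its \textbf{rank},
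\begin{equation}\label{eq:rank}
r(S)=\min\{\,|S|,\ q,\ |S\setminus A|+c\,\}.
\end{equation}

A firm will own several departments with disjoint pools. A set of workers is acceptable to it only if it is a union of feasible sets, one for each department. The firm ranks these sets lexicographically, listing the workers department by department in order of priority. Its choice is then the union of its departments' choices. The next lemma is standard \citep[see][]{fleiner2003}.

\begin{lemma}\label{lem:dept}
A department hires $w$ from $S$ if and only if $w\in S$ and $r(U\cup\{w\})>r(U)$, where $U$ is the set of members of $S$ with higher priority than $w$. It hires $r(S)$ workers in total, and its feasible sets are the independent sets of a matroid. The preference of a firm made of departments is substitutable and satisfies LAD.
\end{lemma}

We now arrange departments in a ring. Fix positive integers $n$, $N$ and $s$, with $n$ odd, $N$ even and
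\begin{equation}\label{eq:param}
4ns\le N .
\end{equation}
Fix also binary strings $\kappa_0,\kappa_1,\dots,\kappa_n\in\{0,1\}^N$, called \textbf{keys}, where $\kappa_0$ is the zero string. Indices $t$ are read modulo $n+1$.

\begin{definition}\label{def:ring}
The \textbf{ring market} with these data is defined as follows.
\begin{enumerate}[(i)]
\item There are $n+1$ groups of workers,
\[
W_t=\{(t,j,b): 1\le j\le N,\ b\in\{0,1\}\},\qquad t=0,\dots,n .
\]
We call $j$ the \textbf{position} of worker $(t,j,b)$. The \textbf{key workers} of group $t$ are those in $K_t=\{(t,j,\kappa_t(j)):1\le j\le N\}$.
\item There are $n+1$ departments. Firm $f_0$ owns the even ones and firm $f_1$ the odd ones. The first choice of a worker in $W_t$ is the owner of department $t$. Her second choice is the other firm, which owns department $t+1$.
\item Department $t$ has pool $W_{t-1}\cup W_t$ and quota $2N$. It gives every worker in $W_{t-1}$ priority over every worker in $W_t$, and orders $W_{t-1}$ in some fixed way, say lexicographically.
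\item For $1\le t\le n$, department $t$ has class $K_{t-1}\cup K_t$ and ceiling $N+s$. Within $W_t$, a larger pair $(j,b)$, in the lexicographic order, has higher priority.
\item Department $0$ has no ceiling. Within $W_0$, a larger pair $(b,j)$ has higher priority. Thus $K_0$ consists of its $N$ lowest workers.
\end{enumerate}
The corresponding \textbf{open market} is obtained by deleting the workers in $W_0\setminus K_0$ and making $f_0$ unacceptable to the workers in $K_0$.
\end{definition}

In words, department $t$ can hold exactly its own group $W_t$. Each worker who arrives from the previous group displaces one of its own workers, who then moves on to the next department. The keys enter only through the classes.

For $X\subseteq W_{t-1}$, let $\boldsymbol{\varphi_t(X)}$ be the set of workers that department $t$ rejects from $X\cup W_t$. For $k=0,\dots,2N$, let $X^k_0$ consist of the $k$ workers of $W_0$ with lowest priority in department $0$, and put $X^k_t=\varphi_t(X^k_{t-1})$ for $t=1,\dots,n$. Let $\boldsymbol{\mu_k}$ assign the workers in $X^k_0\cup\dots\cup X^k_n$ to their second choice, and everyone else to her first choice.

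\begin{proposition}\label{prop:chain}
In a ring market, $|X^k_t|=k$ for all $k$ and $t$, and $S(P)=\{\mu_0,\dots,\mu_{2N}\}$ with
\[
\mu_F=\mu_{2N}\succ_F\mu_{2N-1}\succ_F\dots\succ_F\mu_0=\mu_W .
\]
The open market has exactly one stable matching, which is the restriction of $\mu_N$ to its workers.
\end{proposition}

So every worker has her first choice under $\mu_W$ and her second choice under $\mu_F$, whatever the keys are. The median, in contrast, displays the keys.

\begin{proposition}\label{prop:median}
For $t=0,\dots,n$, the set $X^N_t$ consists of the workers of $K_t$ with position at most $N-ts$ and the workers of $W_t\setminus K_t$ with position at most $ts$. In particular, if $N/4<j\le 3N/4$, then $(n,j,1)\in\mu_N(f_0)$ if and only if $\kappa_n(j)=1$.
\end{proposition}

\begin{example}\label{ex}
Let $n=1$, $N=4$, $s=1$ and $\kappa_1=(1,0,1,1)$, and write $v_{jb}$ for worker $(1,j,b)$. Firm $f_1$ has eight jobs. At most five of them can go to workers in $K_0$ or in $K_1=\{v_{11},v_{20},v_{31},v_{41}\}$. From lowest to highest priority, its own workers are
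\[
v_{10},\ v_{11},\ v_{20},\ v_{21},\ v_{30},\ v_{31},\ v_{40},\ v_{41}.
\]
There are nine stable matchings. As we go from $\mu_W$ to $\mu_F$, these workers leave $f_1$ in the order
\[
v_{10},\ v_{11},\ v_{20},\ \boldsymbol{v_{31}},\ v_{21},\ v_{30},\ v_{40},\ v_{41}.
\]
At the median, the four workers of $K_0$ have arrived, so the ceiling leaves room for only one worker of $K_1$. This is why $v_{31}$ leaves early. In positions $2$ and $3$, the displaced workers $v_{20}$ and $v_{31}$ spell the key. \hfill$\Diamond$
\end{example}

The last property that we need is that a ceiling has no effect on sets that are unrelated to the keys. Define the \textbf{bias} of a set $S$ of workers in group $t$ as
\[
\beta_t(S)=|S\cap K_t|-|S\cap(W_t\setminus K_t)| .
\]

\begin{proposition}\label{prop:hidden}
Let $1\le t\le n$ and $S\subseteq W_{t-1}\cup W_t$. If $\beta_{t-1}(S)+\beta_t(S)\le 2s$, then the rank of $S$ in department $t$ is $\min\{|S|,2N\}$.
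\end{proposition}

\section{Computations and stable matchings}\label{sec:main}

In this section, we choose the keys so that they record a computation, and then state the main results.

\subsection{Keys that record a computation}

An instance $\Gamma$ of the \textbf{circuit value problem} is a list of $n$ gates. Each gate is a constant or the NAND of two earlier gates. If $x_1,\dots,x_n$ are the values of the gates, the question is whether $x_n=1$. This problem is $\PP$-complete \citep{ladner1975,greenlaw1995}. By adding constant gates at the start, we may assume that $n\ge3$ is odd.

The \textbf{history} at time $t$ is the vector $h^t=(x_1,\dots,x_t,0,\dots,0)\in\{0,1\}^n$. Finding a history seems to require evaluating the gates one after another, but recognizing it does not.

\begin{remark}\label{rem:history}
A vector $h$ equals $h^t$ if and only if it satisfies the equations of the first $t$ gates and its other coordinates are zero. This can be tested in $\NC$. Moreover, each of $h^{t-1}$ and $h^t$ can be computed from the other in $\NC$.
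\end{remark}

We encode histories with a Reed--Solomon code concatenated with a Hadamard code. The decoding method is that of \cite{sudan1997} and \cite{sudan2001}. We include a proof because we need it to run in parallel.

\begin{lemma}\label{lem:code}
For each $n\ge 3$ there are positive integers $N=O(n^{10})$ and $s$, with $N$ even and $4ns\le N$, and a map $\Enc:\{0,1\}^n\to\{0,1\}^N$, such that:
\begin{enumerate}[(i)]
\item $N$ and $s$ are computable in space $O(\log n)$, and $\Enc$ is computable in $\NC$;
\item $\Enc(0)=0$, and coordinate $N/2$ of $\Enc(h)$ equals the last coordinate of $h$;
\item there is an $\NC$ algorithm that, given $z\in\{-1,0,1\}^N$, outputs a list containing each $h$ with $\sum_j z_j(-1)^{\Enc(h)_j}\ge s$.
\end{enumerate}
\end{lemma}

Let $\boldsymbol{P^\Gamma}$ be the ring market with keys $\kappa_t=\Enc(h^t)$. Its definition refers to values of $\Gamma$ that we do not know. Nevertheless, the following procedure computes its ranks without evaluating $\Gamma$.

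\begin{center}
\begin{tabular}{l p{11.6cm}}
\hline\hline
\multicolumn{2}{l}{\textbf{Rank procedure:}}\\[4pt]
\textbf{Input} & An instance $\Gamma$, an index $1\le t\le n$, and a set $S\subseteq W_{t-1}\cup W_t$\\
\textbf{Output} & The rank of $S$ in department $t$ of $P^\Gamma$\\[4pt]
\textbf{Step 1} & For $u\in\{t-1,t\}$, let $z^u_j=\mathbf 1[(u,j,0)\in S]-\mathbf 1[(u,j,1)\in S]$, and decode $z^u$ into a list $L_u$.\\
\textbf{Step 2} & For $u\in\{t-1,t\}$, test whether each member of $L_u$ is $h^u$.\\
\textbf{Step 3} & \texttt{IF} some test succeeds, \texttt{THEN} compute $h^{t-1}$, $h^t$ and their keys, and return the value of \eqref{eq:rank}.\\
& \texttt{ELSE} return $\min\{|S|,2N\}$.\\
\hline\hline
\end{tabular}
\end{center}

\begin{proposition}\label{prop:shallow}
The rank procedure is correct and runs in $\NC$. There is a constant $d$ such that $d$-shallow presentations of $P^\Gamma$ and of its open market can be computed from $\Gamma$ in logarithmic space.
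\end{proposition}

\subsection{The main results}

Fix the constant $d$ of Proposition~\ref{prop:shallow}. Our first theorem concerns the task that \emph{DA} performs.

\begin{theorem}\label{thm:one}
Given a $d$-shallow presentation of a market whose preferences satisfy substitutability and LAD, it is $\PP$-complete to decide whether a given pair belongs to $\mu_W$. This remains true if there are two firms, each worker wants at most one job, and the stable matching is unique.
\end{theorem}

One might hope that \emph{DA} is the only obstacle, so that the rest of the stable set can be filled in quickly once its extremes are known. The second theorem rules this out.

\begin{theorem}\label{thm:all}
Given a $d$-shallow presentation of a ring market, together with $\mu_F$ and $\mu_W$, it is $\PP$-complete to decide whether a given pair belongs to the median stable matching.
\end{theorem}

\begin{corollary}\label{cor}
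Consider markets with $d$-shallow presentations whose preferences satisfy substitutability and LAD. Unless $\NC=\PP$, no $\NC$ algorithm finds a stable matching, and no $\NC$ algorithm lists $S(P)$. The latter holds even if $\mu_F$ and $\mu_W$ are part of the input and $S(P)$ is a chain with at most $|W|+1$ elements.
\end{corollary}

These results allow an algorithm to inspect the circuits. If it can only ask agents for their choices, no assumption on complexity classes is needed. A \textbf{query} names a firm $f$ and a set $S$, and is answered with $C_f(S)$. Queries are made in \textbf{rounds}, and may depend on the answers from earlier rounds. Workers' preferences are public, and computation is free.

\begin{theorem}\label{thm:rounds}
Consider a randomized algorithm that makes at most $Q$ queries per round in two-firm markets with at most $m$ workers whose preferences satisfy substitutability and LAD. Suppose that, in each such market, it finds a stable matching with probability at least $1/2$. Then, whenever $m/\log(mQ)$ exceeds an absolute constant, it needs
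\[
\Omega\Big(\big(m/\log(mQ)\big)^{1/3}\Big)
\]
rounds in the worst case. The same bound holds for listing the stable matchings of a ring market when $\mu_F$ and $\mu_W$ are given.
\end{theorem}

The ceilings are responsible for this bound. Suppose that a firm is responsive, that is, it hires its best acceptable applicants up to a quota. One round reveals the acceptable workers and the set $C_f(W)$, whose members are hired whenever they apply. A second round compares each two other acceptable workers, by offering them together with all but one member of $C_f(W)$. These two rounds determine the choice function.

Finally, the construction does not depend on stability alone. With one more ceiling, it is already hard to decide whether all workers can be employed. Recall that the \textbf{matroid partition} problem asks whether the common ground set of two matroids is the union of an independent set of each. The \textbf{matroid intersection} problem asks whether they have a common independent set of a given size.

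\begin{theorem}\label{thm:matroid}
There is a constant $d'$ such that matroid partition and matroid intersection are $\PP$-complete for matroids on $m$ elements whose rank functions are given by circuits of depth at most $d'(\log_2 m)^{d'}$.
\end{theorem}

For linear matroids given by matrices, both problems have fast randomized parallel algorithms \citep{narayanan1994}. Theorem~\ref{thm:matroid} shows that fast evaluation of ranks is not enough for such an algorithm to exist, unless all of $\PP$ has one.

The theorem also applies to the job market with salaries of \cite{kelso1982}. Let the revenues of two firms be the two rank functions, which satisfy the gross substitutes condition \citep[see][]{paesleme2017}, and let workers care only about salaries. A competitive equilibrium maximizes total revenue, and this maximum equals the number of workers exactly when the partition exists. Hence no $\NC$ algorithm computes an equilibrium in these markets unless $\NC=\PP$.

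\section{Concluding Remarks}\label{sec:conclusion}

Substitutability and \emph{LAD} give the stable set the same kind of lattice structure as in the marriage market, and they prevent chains of rejections from branching. We have shown that such chains can still carry out any polynomial-time computation, even when each individual choice is fast in parallel. Both stages of the algorithm of \cite{bonifacio2022} thus solve inherently sequential problems. Treating the departments of a ring market as separate firms changes none of the proofs, so one quota and one ceiling per firm are enough.

Our results have an important limit. They concern preferences given by circuits or by queries, and they use the fact that a firm can choose quickly without holding a list of the workers in its classes. We do not prove that the marriage problem is $\PP$-complete, and we do not settle the case in which every agent's preference is written out as a list. In particular, the conjecture of \cite{mayr1992} that $\CC\neq\PP$ is unaffected. What we show is that the absence of fan-out, by itself, does not keep a stability problem from being $\PP$-complete. We also do not know whether the exponent $1/3$ in Theorem~\ref{thm:rounds} is optimal.

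\appendix
\section{Appendix}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:dept}]
Let $I$ be a maximal feasible subset of a set $U$ in the pool. Either $|I|=q$, or $I$ contains $U\setminus A$ together with $\min\{|U\cap A|,c\}$ members of $A$. In both cases $|I|=r(U)$. Since subsets of feasible sets are feasible, they form a matroid.

At each moment, the workers hired so far form a maximal feasible subset of those examined so far. Indeed, a worker who could not be added earlier cannot be added later. Hence the number hired after examining $U$ is $r(U)$. This proves the criterion for hiring $w$ and shows that $r(S)$ workers are hired from $S$. As $r$ is increasing, \emph{LAD} holds.

For $w\notin U$, we have $r(U\cup\{w\})>r(U)$ if and only if $r(U)<q$ and either $w\notin A$ or $|U\cap A|<c$. These conditions are preserved when $U$ shrinks, which gives substitutability. Both properties pass to unions of choices from disjoint pools.
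\end{proof}

In order to prove Proposition \ref{prop:chain}, we recall a description of stability. Suppose that each worker wants at most one job. For a matching $\mu$, let $D_f(\mu)$ be the set of workers who like $f$ at least as much as their assignment under $\mu$.

\begin{lemma}\label{lem:demand}
Suppose that firms' preferences are substitutable and that $\mu$ gives each worker either no job or one acceptable job. Then $\mu$ is stable if and only if $\mu(f)=C_f(D_f(\mu))$ for each firm $f$.
\end{lemma}

\begin{proof}
Since $C_f$ maximizes a strict preference, $C_f(S)\subseteq S'\subseteq S$ implies $C_f(S')=C_f(S)$.

$(\Longrightarrow)$ If $w\in C_f(D_f(\mu))\setminus\mu(f)$, substitutability gives $w\in C_f(\mu(f)\cup\{w\})$, and $(f,w)$ blocks $\mu$. Hence $C_f(D_f(\mu))\subseteq\mu(f)\subseteq D_f(\mu)$. Therefore $C_f(D_f(\mu))=C_f(\mu(f))=\mu(f)$.

$(\Longleftarrow)$ We have $C_f(S')=\mu(f)$ whenever $\mu(f)\subseteq S'\subseteq D_f(\mu)$. Taking $S'=\mu(f)$ shows that $f$ keeps its workers. Taking $S'=\mu(f)\cup\{w\}$ with $w\in D_f(\mu)$ shows that $f$ is in no blocking pair.
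\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:chain}]
Both $W_{t-1}$ and $W_t$ are feasible for department $t$: each has $2N$ workers, of whom at most $N$ are in the class. Let $X\subseteq W_{t-1}$. From $X\cup W_t$, the department hires all of $X$, because these workers have the highest priorities. It hires $2N$ workers in total, by Lemma~\ref{lem:dept}. Thus
\begin{equation}\label{eq:phi}
\varphi_t(X)\subseteq W_t\qquad\text{and}\qquad|\varphi_t(X)|=|X| .
\end{equation}
By substitutability, $\varphi_t$ is increasing with respect to inclusion. Since department $0$ has no ceiling, $\varphi_0(X)=X_0^{|X|}$.

Let $\mu$ give each worker at most one job, and let $X_t$ be the set of workers in $W_t$ who do not have their first choice. If $f$ owns department $t$, the part of $D_f(\mu)$ in the pool of that department is $X_{t-1}\cup W_t$. By Lemma~\ref{lem:demand} and \eqref{eq:phi}, $\mu$ is stable if and only if, for each $t$, the workers in $X_{t-1}$ have their second choice and $X_t=\varphi_t(X_{t-1})$. In that case all the sets $X_t$ have the same size $k$, and $X_0=\varphi_0(X_n)=X^k_0$. Hence $\mu=\mu_k$. Conversely, each $\mu_k$ satisfies these equations, because $|X^k_n|=k$.

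The sets $X^k_0$ increase with $k$, and hence so do the sets $X^k_t$. Therefore $D_f(\mu_k)\subseteq D_f(\mu_{k+1})$ for each firm $f$. It follows that
\[
\mu_{k+1}(f)\subseteq\mu_k(f)\cup\mu_{k+1}(f)\subseteq D_f(\mu_{k+1}),
\]
so $f$ chooses $\mu_{k+1}(f)$ from the middle set. Thus $\mu_{k+1}\succ_F\mu_k$.

In the open market, the applicants to department $1$ in the sense of Lemma~\ref{lem:demand} are always $K_0\cup W_1$. Department $0$ hires all its applicants from $W_n$. The same equations now force $X_1=\varphi_1(K_0)$ and $X_t=\varphi_t(X_{t-1})$ for $2\le t\le n$, and these sets define a stable matching. Since $K_0=X^N_0$, it is the restriction of $\mu_N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:median}]
We use induction on $t$. For $t=0$, the claim is that $X^N_0=K_0$. Let $t\ge1$. By the induction hypothesis, $X^N_{t-1}$ has $N$ workers, and $N-(t-1)s$ of them are in $K_{t-1}$. After hiring them, department $t$ has $N$ vacancies, and its ceiling allows $ts$ more workers from the class.

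The department then examines $W_t$ from position $N$ downward. Each position holds one key worker and one other worker. By \eqref{eq:param} we have $2ts\le N$, so it hires both workers in each of the top $ts$ positions. The ceiling is then reached. From there on it hires only workers outside $K_t$, until it has $N-ts$ of them in all. It therefore rejects the key workers in positions at most $N-ts$ and the other workers in positions at most $ts$.

For the last statement, $ns\le N/4$ gives $ns<j\le N-ns$. So the only worker of $X^N_n$ in position $j$ is $(n,j,\kappa_n(j))$. The second choice of the workers in $W_n$ is $f_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hidden}]
Let $A=K_{t-1}\cup K_t$. By \eqref{eq:rank}, if the rank is not $\min\{|S|,2N\}$, then $|S\setminus A|+N+s$ is smaller than both $|S|$ and $2N$. This means that $|S\cap A|>N+s$ and $|S\setminus A|<N-s$. Hence
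\[
\beta_{t-1}(S)+\beta_t(S)=|S\cap A|-|S\setminus A|>2s .
\]
\end{proof}

For Lemma \ref{lem:code} we use two known facts about computation over a prime field of polynomial size. First, a nonzero solution of a homogeneous linear system, if there is one, can be found in $\NC$ \citep{borodin1982,mulmuley1987}. Second, sums and products of polynomially many polynomials, and inverses of power series truncated at polynomial degree, can be computed in $\NC$.\footnote{Products are computed along a binary tree. A series with constant term $1$, written $1-g$, has inverse $1+g+g^2+\cdots$.}

\medskip

\begin{proof}[Proof of Lemma \ref{lem:code}]
Let $E$ be the power of two with $4n\le E<8n$, and let $p$ be the least prime greater than $64nE^4$. Put
\[
\ell=\lceil\log_2p\rceil,\qquad N=p\,2^\ell,\qquad s=N/E .
\]
Then $s$ is an integer, $N$ is even, $4ns\le N$ and $N=O(n^{10})$. These numbers have $O(\log n)$ bits and can be found in space $O(\log n)$.

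For $v\in\mathbb F_p=\{0,\dots,p-1\}$, let $[v]\in\{0,1\}^\ell$ be its binary expansion. For $h\in\{0,1\}^n$, let $\pi_h(U)=\sum_{i=1}^nh_iU^{n-i}\in\mathbb F_p[U]$. The coordinates of the code are indexed by the pairs $(\alpha,y)\in\mathbb F_p\times\{0,1\}^\ell$, and
\[
\Enc(h)_{(\alpha,y)}=y\cdot[\pi_h(\alpha)]\pmod 2 .
\]
Since $\pi_h(0)=h_n$, the coordinate $(0,[1])$ equals $h_n$. Number the coordinates lexicographically, and then exchange this one with coordinate $N/2$. This gives (i) and (ii). To prove (iii), fix $z$, and let $h$ satisfy the inequality in (iii).

\medskip
\noindent\textbf{Step 1: candidate points.} For $\alpha,v\in\mathbb F_p$, compute
\[
\widehat z_\alpha(v)=2^{-\ell}\sum_y z_{(\alpha,y)}(-1)^{y\cdot[v]},
\]
and let $\Pi$ be the set of pairs $(\alpha,v)$ with $\widehat z_\alpha(v)\ge 1/(2E)$. Parseval's identity gives $\sum_v\widehat z_\alpha(v)^2\le1$ for each $\alpha$, so $|\Pi|\le4E^2p$. The average of $\widehat z_\alpha(\pi_h(\alpha))$ over $\alpha$ is at least $s/N=1/E$, and each term is at most $1$. Hence $(\alpha,\pi_h(\alpha))\in\Pi$ for at least $p/(2E)$ values of $\alpha$.

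\medskip
\noindent\textbf{Step 2: interpolation.} Let $D_1=\lfloor p/(4E)\rfloor$ and $D_2=16E^3$. Then $(D_1+1)(D_2+1)>4E^2p\ge|\Pi|$. By solving a homogeneous linear system, find a nonzero polynomial $G(U,V)$ that vanishes on $\Pi$, with degree at most $D_1$ in $U$ and at most $D_2$ in $V$. The degree of $G(U,\pi_h(U))$ is at most
\begin{equation}\label{eq:degree}
D_1+(n-1)D_2<\frac p{4E}+16nE^3<\frac p{2E}.
\end{equation}
By Step 1 it has more roots than this, so it is the zero polynomial.

\medskip
\noindent\textbf{Step 3: finding $\boldsymbol{\pi_h}$.} Write $G=(V-\pi_h)^eG_1$ with $G_1(U,\pi_h)\ne0$. Here $1\le e\le D_2<p$. Let $R=\partial_V^{\,e-1}G$. Then $R(U,\pi_h)=0$, while $\partial_VR(U,\pi_h)=e!\,G_1(U,\pi_h)$ is a nonzero polynomial. Its degree is less than $p$, as in \eqref{eq:degree}. So there is $\alpha\in\mathbb F_p$ such that $v=\pi_h(\alpha)$ satisfies
\begin{equation}\label{eq:simple}
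R(\alpha,v)=0\qquad\text{and}\qquad\partial_VR(\alpha,v)\neq0 .
\end{equation}
Start from the constant polynomial $\pi=v$ and apply Newton's iteration
\[
\pi\ \leftarrow\ \pi-\frac{R(U,\pi)}{\partial_VR(U,\pi)}\pmod{(U-\alpha)^n}.
\]
The denominator is invertible by \eqref{eq:simple}. By Taylor's formula, if $\pi\equiv\pi_h$ modulo $(U-\alpha)^i$, then after one iteration the congruence holds modulo $(U-\alpha)^{\min\{2i,n\}}$. Since $\pi_h$ has degree less than $n$, it is obtained after $\lceil\log_2n\rceil$ iterations.

The algorithm runs this iteration in parallel for all triples $(e,\alpha,v)$ with $1\le e\le D_2$ that satisfy \eqref{eq:simple}. It outputs the coefficient vectors of the results that lie in $\{0,1\}^n$. There are polynomially many triples and $O(\log n)$ iterations, each in $\NC$. The polynomial $G$ does not depend on $h$, so the list contains every $h$ required in (iii).
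\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:shallow}]
The rank procedure runs in $\NC$ by Lemma~\ref{lem:code} and Remark~\ref{rem:history}. If a test in Step 2 succeeds, the procedure has the true class of department $t$, so its answer is correct. Suppose that no test succeeds. For $u\in\{t-1,t\}$,
\[
\beta_u(S)=\sum_jz^u_j(-1)^{\Enc(h^u)_j},
\]
and $h^u\notin L_u$. Lemma~\ref{lem:code}~(iii) gives $\beta_u(S)<s$ for both values of $u$. By Proposition~\ref{prop:hidden}, the answer is again correct.

The rank in department $0$ is always $\min\{|S|,2N\}$, and no priority order depends on the keys. By Lemma~\ref{lem:dept}, whether a department hires a given worker is determined by two ranks. Computing them in parallel for all workers gives an $\NC$ algorithm that maps $(\Gamma,f,S)$ to $C_f(S)$. Write down the circuit of this algorithm for the relevant input size, and replace the inputs $\Gamma$ and $f$ by constants. This takes logarithmic space. The depth is polylogarithmic in $n$, and there are at least $n$ workers. The workers' choice functions are immediate. For the open market, we also set the inputs of the deleted workers to zero.
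\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
The worker-proposing \emph{DA} algorithm computes $\mu_W$ with polynomially many evaluations of the circuits, so the problem can be solved in polynomial time. For hardness, map $\Gamma$ to the presentation of the open market of $P^\Gamma$ from Proposition~\ref{prop:shallow}, together with the pair $(f_0,w^*)$, where $w^*=(n,N/2,1)$. The preferences satisfy substitutability and \emph{LAD} by Lemma~\ref{lem:dept}, and the stable matching is unique by Proposition~\ref{prop:chain}. By Proposition~\ref{prop:median}, it contains $(f_0,w^*)$ if and only if $\kappa_n(N/2)=1$. By Lemma~\ref{lem:code}~(ii), $\kappa_n(N/2)=x_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
By Proposition~\ref{prop:chain}, the median is $\mu_N$. It can be computed from $X_0^N=K_0$ with $n$ evaluations of the circuits. For hardness, map $\Gamma$ to the presentation of $P^\Gamma$ and the same pair $(f_0,w^*)$. The matchings $\mu_W$ and $\mu_F$ give every worker her first and her second choice, respectively, so they can be written down in logarithmic space. As before, $(f_0,w^*)\in\mu_N$ if and only if $x_n=1$.
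\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The first statement follows from Theorem~\ref{thm:one}, since the stable matching there is unique. A ring market has $2N+1\le|W|+1$ stable matchings. Given a list of them, the median is the one in which exactly half of the workers have their first choice, and it can be selected in $\NC$. So the second statement follows from Theorem~\ref{thm:all}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rounds}]
Let $\lambda=\lceil\ln(40m^3Q)\rceil$, and let $n$ be the largest odd integer with $32\lambda n^2(n+1)\le m$. When $m\ge64\lambda$, such a positive integer exists and is of order $(m/\lambda)^{1/3}$. Put $s=4n\lambda$ and $N=4ns$. Then $s^2/N=\lambda$, and the ring market has $2N(n+1)\le m$ workers. Draw $\kappa_1,\dots,\kappa_n$ independently and uniformly. We use the open market for the first task and the ring market for the second. In the latter, $\mu_F$ and $\mu_W$ do not depend on the keys. By averaging over the algorithm's random choices, it suffices to show that each deterministic algorithm with fewer than $n$ rounds succeeds with probability less than $1/2$.

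Consider a modified run, in which the queries of round $i$ are answered as if departments $i+1,\dots,n$ had no ceiling. The answers of round $i$ then depend only on the queries and on $\kappa_1,\dots,\kappa_i$. By induction, the queries of round $i$ depend only on $\kappa_1,\dots,\kappa_{i-1}$, and the final output does not depend on $\kappa_n$.

Fix a query $S$ of round $i$ of this run and a department $t>i$. The keys $\kappa_{t-1}$ and $\kappa_t$ are independent of $S$. By Lemma~\ref{lem:dept}, the department's choice is determined by the ranks of at most $4N$ nonempty sets $U$, namely the initial segments of $S\cap(W_{t-1}\cup W_t)$ in its priority order. Conditionally on $S$, each $\beta_{t-1}(U)+\beta_t(U)$ is a sum of at most $2N$ independent uniform signs. There is one sign for each position of either group in which $U$ has exactly one worker. By Hoeffding's inequality, the sum exceeds $2s$ with probability at most $e^{-s^2/N}=e^{-\lambda}$.

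By Proposition~\ref{prop:hidden} and a union bound over rounds, queries, departments and segments, all the modified answers are the true ones, except with probability at most
\[
n\cdot Q\cdot n\cdot4N\cdot e^{-\lambda}\le\tfrac1{10}.
\]
When they are all true, the modified run and the true run coincide. By Proposition~\ref{prop:median}, a correct output determines $N/2$ bits of $\kappa_n$. So the output of the modified run is correct with probability at most $2^{-N/2}$. The true run therefore succeeds with probability at most $\frac1{10}+2^{-N/2}<\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:matroid}]
Both problems can be solved in polynomial time from the rank functions \citep{edmonds1970}. For hardness, take the open market of $P^\Gamma$, whose workers are $W'=K_0\cup W_1\cup\dots\cup W_n$. Replace department $0$ by a department with pool $W_n$ and quota $N$. If $x_n=1$, it has no ceiling. If $x_n=0$, it has class $K_n$ and ceiling $N/2+s$. For $i\in\{0,1\}$, let $M_i$ be the matroid on $W'$ whose independent sets are the unions of feasible sets of the departments of $f_i$. The workers of $K_0$ are loops of $M_0$.

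\medskip
\noindent\textbf{Claim 1: the rank functions are in $\boldsymbol{\NC}$.} The rank in $M_i$ is a sum of ranks in departments, so only the new department needs attention. By \eqref{eq:rank}, the rank of $S\subseteq W_n$ can differ from $\min\{|S|,N\}$ only if $|S\cap K_n|>N/2+s$ and $|S\setminus K_n|<N/2-s$. In that case $\beta_n(S)>2s$. As in the rank procedure, we decode and test the candidates. If $h^n$ is found, we know both $x_n$ and $K_n$, and we evaluate \eqref{eq:rank}. Otherwise we return $\min\{|S|,N\}$. The circuits can be written in logarithmic space, as in Proposition~\ref{prop:shallow}.

\medskip
\noindent\textbf{Claim 2: $\boldsymbol{W'}$ can be partitioned if and only if $\boldsymbol{x_n=1}$.} If $x_n=1$, the restriction of $\mu_N$ to $W'$ is a partition into independent sets, because $|X^N_n|=N$. Conversely, take such a partition. Let $Y_0=K_0$, and for $1\le t\le n$ let $Y_t$ be the set of workers of $W_t$ assigned to department $t+1$. The quotas add up to $2Nn+N=|W'|$, so every department is full. Hence $|Y_t|=N$ for each $t$. The ceiling of department $t$ gives
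\[
|Y_{t-1}\cap K_{t-1}|+\big(N-|Y_t\cap K_t|\big)\le N+s .
\]
Adding these inequalities for $t=1,\dots,n$, we obtain $|Y_n\cap K_n|\ge N-ns$. Since $n\ge3$, \eqref{eq:param} implies $N-ns>N/2+s$. As $Y_n$ is feasible for the new department, we must have $x_n=1$.

\medskip
This proves that matroid partition is $\PP$-hard. Let $r_0$ be the rank function of $M_0$. The dual matroid $M_0^*$ has rank function $S\mapsto|S|+r_0(W'\setminus S)-r_0(W')$, which is also in $\NC$. The set $W'$ can be partitioned if and only if the complement of some basis of $M_0$ is independent in $M_1$. Equivalently, $M_0^*$ and $M_1$ have a common independent set of size $|W'|-r_0(W')$. This size does not depend on the values of $\Gamma$, because $r_0(W')$ is the sum of the quotas of the even departments. Hence matroid intersection is $\PP$-hard as well.
\end{proof}

\end{document}
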